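# Gap-independent polynomial depth for QAOA and its counterdiabatic variants on fully-connected spin models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of small fully-connected spin models with random couplings indicate that the quantum approximate optimization algorithm (QAOA) and its digitized counterdiabatic variants converge more slowly when the target Hamiltonian has a small gap. We analyze this relation rigorously for $N$ spins. With high probability, standard QAOA with bounded, instance-optimized angles reaches ground-state fidelity $1-\epsilon$ at a depth polynomial in $N$ and $\log(1/\epsilon)$. A depth polynomial in $N$ and $1/\epsilon$ suffices even among instances with arbitrarily small gap, down to errors exponentially small in $N$. If the angles are instead shared among instances, the mean fidelity is at most $1/2$ in the small-gap limit, with or without counterdiabatic terms.

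## I. Introduction

Variational quantum algorithms approximate a ground state by tuning the parameters of a circuit. For combinatorial optimization the standard example is QAOA [1], which alternates evolutions under a target Hamiltonian and a transverse field. Its digitized counterdiabatic (CD) variants, QAOA-CD [2,3] and QAOA-2CD [4], add commutators of these two Hamiltonians to each layer.

Vizzuso, Passarelli, Cantele and Lucignano [5] simulated the three algorithms on a fully-connected model with random couplings, at $N=5$ spins, with further QAOA data at $N=7,9$. They found that convergence improves with the gap $\Delta$ of the target Hamiltonian. At the depths studied, QAOA-2CD resolved nearly degenerate levels that QAOA did not. This raises two questions. How does the necessary depth grow with $N$? Must it diverge as $\Delta\to0$?

Existing theorems do not answer them. The adiabatic argument gives convergence as the depth $p$ tends to infinity [1,6]. Its quantitative versions, including a recent $O(1/p)$ bound for CD-inspired schedules [7] and discrete adiabatic theorems [8], depend on the minimum gap along the annealing path. No inverse-polynomial lower bound on that gap is known for this model. For Gaussian couplings, QAOA attains the optimal energy per spin when $N\to\infty$ before $p\to\infty$ [9], a result that bounds neither the depth nor the fidelity.

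The closest work is by Mao, Yuan, Allcock and Zhang [10]. They prove that for continuously distributed couplings the QAOA Lie algebra almost surely contains every single-qubit $X_i$. Together with Ref. [11], this makes the ground state reachable at some finite depth. Their argument separates exponentially many spin-flip frequencies and gives no depth bound. Efficient global control is known for Ising Hamiltonians designed for the purpose [12], whereas here the Hamiltonian is the given random instance.

In this paper we prove that polynomial depth suffices, and that for optimized angles it need not grow as the gap closes. To our knowledge this is the first polynomial bound on the depth at which QAOA with bounded angles prepares the ground state of this model. The main idea is to address qubits through a double commutator in which only polynomially many frequencies have to be resolved. We also show that the gap is a real obstruction when the angles do not depend on the instance.

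Our upper bounds concern what the ansatz achieves at its global optimum. The angles we construct encode the target configuration, so they do not give an efficient algorithm for finding it.

Section II defines the model and Sec. III the algorithms. Section IV contains the theorems and the main construction, and Sec. V concludes. Two appendices complete the proofs.

## II. MaxCut model

Weighted MaxCut on the complete graph amounts to minimizing $E(z)=\sum_{i<j}J_{ij}z_iz_j$ over $z\in\{\pm1\}^N$. We write $z^i$, $z^{ij}$, $z^{ijk}$ for the result of successively flipping the indicated spins. Then

$$E(z^i)-E(z)=-2z_i\sum_{l\ne i}J_{il}z_l, \tag{1}$$

$$E(z)+E(z^{ij})-E(z^i)-E(z^j)=4J_{ij}z_iz_j\qquad(i\ne j). \tag{2}$$

### A. Fully-connected spin model

As in Ref. [5], the target Hamiltonian is

$$H_T=\sum_{i<j}J_{ij}Z_iZ_j,$$

with independent couplings uniform in $[-1,1]$. Throughout, $N\ge4$, and $\mathbb P$ and $\mathbb E$ refer to the couplings. Configurations form pairs $\pm z$ of equal energy. The gap $\Delta$ is the energy difference between the two lowest pairs. It is almost surely positive, and we have $\Delta\le2N$ and $E_{\max}-E_{\min}\le N^2$.

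The following lemma, proved in Appendix A, controls the small-gap instances. Its upper bound is the isolation argument of Ref. [13].

**Lemma 1.** *For $0<\Delta_0\le1$,*

$$\frac{\Delta_0}{4N}\le\mathbb P(\Delta\le\Delta_0)\le\frac{N\Delta_0}{2}.$$

*If a function $\varphi(J)\ge0$ does not depend on the couplings of some spanning tree, then $\mathbb E[\varphi\mid\Delta\le\Delta_0]\le2N^2\,\mathbb E\varphi$.*

## III. QAOA and variants

Let $H_X=\sum_iX_i$, with ground state $|0\rangle=|-\rangle^{\otimes N}$. The depth-$p$ QAOA state is

$$|\psi\rangle=\prod_{k=1}^pe^{-i\beta_kH_X}e^{-i\gamma_kH_T}|0\rangle .$$

QAOA-CD appends the factor $e^{-\alpha_k[H_X,H_T]}$ to each layer. QAOA-2CD further appends

$$e^{i\delta_k[H_X,[H_X,H_T]]-i\zeta_k[H_T,[H_X,H_T]]}.$$

For a configuration $y$, let $F_y=|\langle y|\psi\rangle|^2+|\langle-y|\psi\rangle|^2$. The fidelity $F$ is $F_y$ for the ground pair. The residual energy is $\varepsilon_{\rm res}=(\langle H_T\rangle-E_{\min})/(E_{\max}-E_{\min})$. Expanding in the eigenbasis gives

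$$\varepsilon_{\rm res}\le1-F\le N^2\varepsilon_{\rm res}/\Delta. \tag{3}$$

In all our upper bounds **every angle lies in $[-1,1]$**, so the depth also bounds the evolution time. Without such a restriction, depth is not a meaningful cost. Indeed, for odd $N$ one layer prepares the ground state of the uniform ferromagnet [14], say with phase angle $\gamma_*$. By Kronecker's theorem, for almost every $J$ a large enough $\gamma$ makes all the $\gamma J_{ij}$ arbitrarily close to $-\gamma_*y_iy_j$ modulo $2\pi$. This is the ferromagnet up to spin flips, so $\sup F_y=1$ already at $p=1$.

A *pulse* is an operator $e^{-i\beta H_X}$ or $e^{-i\gamma H_T}$ with angle in $[-1,1]$. A product of $L$ pulses is a QAOA circuit of depth at most $L$, and so is its inverse. The evolution $e^{-itH_T}$ costs $\lceil|t|\rceil$ pulses.

## IV. Results

Below, $C$ and the constants in $O(\cdot)$ are universal, and $\epsilon,\eta\in(0,1)$. Call an instance *$(p,\epsilon)$-solvable* if for every $y$, in particular the ground state, some depth-$p$ QAOA circuit gives $F_y\ge1-\epsilon$.

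**Theorem 1 (gap-independent depth).**

*(a) If $p\ge CN^{32}\epsilon^{-7/2}\eta^{-2}$, the instance is $(p,\epsilon)$-solvable with probability at least $1-\eta$.*

*(b) Suppose that $p\ge CN^{36}\epsilon^{-7/2}\eta^{-2}$ and $\epsilon\eta\ge CN^{10}(3/4)^N$. Then the same holds conditionally on $\Delta\le\Delta_0$, for every $\Delta_0\in(0,1]$.*

The depth in (b) does not depend on $\Delta_0$. Once the energy is within a fraction of the gap, convergence can be made much faster, at a rate that improves with $\Delta$.

**Theorem 2 (convergence rate).**

*(a) Fix any instance with $\Delta>0$. Suppose that $p_0\ge1$ pulses prepare a state with $\langle H_T\rangle\le E_{\min}+\Delta/16$. Then, for every $\epsilon$, QAOA reaches $F\ge1-\epsilon$ at depth at most*

$$Cp_0\,\frac{N^6}{\Delta^2}\,\ln^2\frac{N^2}{\epsilon\Delta}.$$

*(b) With probability at least $1-\eta$, the following holds simultaneously for all $\epsilon$ and all*

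$$p\ge CN^{51}\eta^{-8}\ln^2(2/\epsilon).$$

*Every global minimizer of the depth-$p$ energy has $F\ge1-\epsilon$ and $\varepsilon_{\rm res}\le\epsilon$.*

We have not tried to optimize the exponents.

### A. QAOA

We first synthesize single-qubit rotations from global pulses. They are accurate on states spread evenly over the computational basis. We then prepare the target with a circuit that applies them only to such states.

#### 1. Addressing one qubit

Define

$$X_j(t)=e^{itH_T}X_je^{-itH_T},\qquad A(t)=\sum_jX_j(t),\qquad W(t)=[A(t),[A(t),H_X]].$$

The operator $W(t)$ contains the out-of-time-order products $X_j(t)X_iX_j(t)$. These oscillate at the frequency $4J_{ij}$ whatever the other spins do, a fact familiar from many-body localization [15]. We use this frequency to select an edge.

Fix an odd integer $M=2T+1$. Sums over $t$ run over the integers from $-T$ to $T$.

**Lemma 2.** *For each qubit $i$ there are real weights $|q_i(t)|\le3/2$ and numbers $\rho_i(z)\ge0$, both depending on $J$, with the following properties. The Hermitian operator $G_i=M^{-1}\sum_tq_i(t)W(t)$ satisfies*

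$$\|(G_i-X_i)\psi\|^2\le36N^6\sum_z|\psi(z)|^2\rho_i(z)\quad\text{for all }\psi, \tag{4}$$

*and $\mathbb E\rho_i(z)\le3/M$ for every $z$.*

*Proof.* Let $D(\omega)=M^{-1}\sum_te^{i\omega t}$. This function is real, even and $2\pi$-periodic, with $D(0)=1$ and $\int_0^{2\pi}D^2=2\pi/M$. An interval of length $2|c|$ is covered by at most $1+|c|/\pi$ periods. Hence, for a single coupling $J_f$, any fixed $\theta$ and any $|c|\ge2$,

$$\mathbb E\,D(cJ_f+\theta)^2\le\frac{1+\pi/|c|}{M}\le\frac3M. \tag{5}$$

Expand

$$W(t)=\sum_{i,j,k}\big[X_j(t)X_k(t)X_i-2X_j(t)X_iX_k(t)+X_iX_j(t)X_k(t)\big].$$

The absolute values of the coefficients sum to $4N^3$. Each monomial $P$ acts as $|z\rangle\mapsto e^{it\omega_P(z)}|z^{ijk}\rangle$. For the three monomials, in order, $\omega_P(z)$ equals

$$E(z^{ijk})-E(z^i),\qquad E(z^k)-E(z)+E(z^{ijk})-E(z^{ik}),\qquad E(z^{jk})-E(z).$$

There are three cases.

- **(i)** For the first and third monomials with $j=k$, we have $\omega_P=0$.
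- **(ii)** For the second monomial with $j=k\ne i$, Eq. (2) gives $\omega_P=-4J_{ij}z_iz_j$.
- **(iii)** Otherwise $j\ne k$, or $P$ is the second monomial with $i=j=k$. By Eq. (1),

$$\omega_P(z)=\omega_0+\sum_{l\notin\{i,j,k\}}z_l(\kappa J_{jl}+\kappa'J_{kl}). \tag{6}$$

Here $\kappa,\kappa'\in\{\pm2\}$, with $\kappa=\kappa'$ when $j=k$. The quantities $\omega_0,\kappa,\kappa'$ depend only on the spins $i,j,k$ and the couplings among them.

For an edge $e$, set

$$G_e=-\frac1M\sum_t\cos(4tJ_e)\,W(t).$$

The weighted average over $t$ replaces $e^{it\omega_P}$ by

$$\Phi_e(\omega_P)=\tfrac12\big[D(\omega_P+4J_e)+D(\omega_P-4J_e)\big].$$

Call the two monomials of case (ii) with $\{i,j\}=e$ *resonant*. They have coefficient $2$ in $-W(t)$, and for them $\Phi_e=\frac12+\frac12D(8J_e)$. Therefore

$$G_e=\sum_{i\in e}X_i+\sum_Pc_PR_{P,e},\qquad R_{P,e}|z\rangle=r_{P,e}(z)|z^{ijk}\rangle,\qquad\sum_P|c_P|=4N^3.$$

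Here $r_{P,e}=\frac12D(8J_e)$ for resonant $P$, and $r_{P,e}=\Phi_e(\omega_P)$ otherwise.

We claim that $\mathbb E\,r_{P,e}(z)^2\le3/M$. For resonant $P$ this follows from Eq. (5). For the others we use

$$r_{P,e}^2\le\tfrac12\sum_\pm D(\omega_P\pm4J_e)^2. \tag{7}$$

Each argument in Eq. (7) contains some coupling with a coefficient of modulus at least 2. In case (i) it is $J_e$, and in case (ii) it is $J_{ij}$. In case (iii), since $N\ge4$, the sum in Eq. (6) contains at least two distinct couplings, and one of them is not $J_e$. Conditioning on the remaining couplings and applying Eq. (5) proves the claim.

Finally, given a qubit $i$, fix two other qubits $u,v$ and put

$$G_i=\tfrac12(G_{iu}+G_{iv}-G_{uv}).$$

This has the stated form. The difference $G_i-X_i$ is a combination of operators $R_{P,e}$ whose coefficients have absolute sum $6N^3$. Let $\rho_i(z)$ be the mean of $r_{P,e}(z)^2$, weighted by these absolute coefficients. Since $z\mapsto z^{ijk}$ is a bijection, $\|R_{P,e}\psi\|^2=\sum_z|\psi(z)|^2r_{P,e}(z)^2$. The Cauchy–Schwarz inequality gives Eq. (4). ∎

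Call $\psi$ *flat* if $|\psi(z)|=2^{-N/2}$ for all $z$, and put $\bar\rho_i=2^{-N}\sum_z\rho_i(z)$. If $\psi$ is flat, every amplitude of $e^{-isX_i}\psi$ has squared modulus at most $2\cdot2^{-N}$. For $0\le\theta\le\pi/2$, Duhamel's formula and Eq. (4) then give

$$\|(e^{-i\theta G_i}-e^{-i\theta X_i})\psi\|\le\int_0^\theta\|(G_i-X_i)e^{-isX_i}\psi\|\,ds\le15N^3\sqrt{\bar\rho_i}. \tag{8}$$

#### 2. Compilation into pulses

**Lemma 3.** *Let $0\le\theta\le\pi/2$ and $0<\lambda\le1$, and let $\nu\ge5/\lambda^2$ be an integer. A product of at most $9M^2\nu$ pulses approximates $e^{-i\theta G_i}$ in operator norm to within*

$$4\lambda^2N^5+\frac{45N^2}{\lambda^4\nu}.$$

*Proof.* Let $B_\lambda(t)=e^{i\lambda A(t)}H_Xe^{-i\lambda A(t)}$. Its second derivative at $\lambda=0$ is $-W(t)$. Since $\|A(t)\|=\|H_X\|=N$, its fourth derivative has norm at most $16N^5$. Taylor's theorem gives

$$\Big\|\frac{2H_X-B_\lambda(t)-B_{-\lambda}(t)}{\lambda^2}-W(t)\Big\|\le\frac43\lambda^2N^5.$$

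Substituting this second difference for $W(t)$ changes $G_i$ by at most $2\lambda^2N^5$. It therefore changes $e^{-i\theta G_i}$ by at most $4\lambda^2N^5$.

The new generator is a sum of $3M$ Hermitian terms whose norms add up to at most $\Lambda=6N/\lambda^2$. The first-order product formula with $\nu$ steps has error at most $\theta^2\Lambda^2/(2\nu)$ [16], which is at most $45N^2/(\lambda^4\nu)$.

Each of its $3M\nu$ factors is either $e^{-i\beta H_X}$ or

$$e^{\pm i\lambda A(t)}e^{-i\beta H_X}e^{\mp i\lambda A(t)},$$

with $|\beta|\le3\theta/(M\lambda^2\nu)\le1$. As $e^{i\lambda A(t)}=e^{itH_T}e^{i\lambda H_X}e^{-itH_T}$, each factor costs at most $4T+3\le3M$ pulses. ∎

#### 3. Preparing the target

We may assume $y_1=1$. For $j\ge2$ let $t_j=\pi y_j/(16J_{1j})$, and consider the refocusing sequence [17]

$$Q_j=e^{-it_jH_T}X_1e^{it_jH_T}X_je^{-it_jH_T}X_1e^{it_jH_T}X_j.$$

By Eq. (2), $Q_j=e^{-i\pi y_jZ_1Z_j/4}$. Our ideal output is

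$$|\psi_y\rangle=e^{i\pi H_X/4}\,e^{-i\pi X_1/4}\,Q_N\cdots Q_2|0\rangle. \tag{9}$$

This is the usual conversion of a star graph state into a GHZ state [18]. To check it, note that for $\sigma=\pm1$ the state $e^{i\pi X/4}e^{-i\pi\sigma Z/4}|-\rangle$ is, up to a phase, the $Z$ eigenstate with eigenvalue $\sigma$. The last two gates in Eq. (9) cancel on qubit 1 and apply $e^{i\pi X/4}$ to every other qubit. In the branch $z_1=s$, qubit $j$ thus ends in $|sy_j\rangle$. Hence $\psi_y$ lies in the span of $|y\rangle$ and $|-y\rangle$.

Since $X_i=ie^{-i\pi X_i/2}$, the circuit contains $4N-3$ single-qubit rotations. **Each of them acts on a flat state.** Indeed, $|0\rangle$ is flat, and every gate before $e^{-i\pi X_1/4}$ only permutes amplitudes or changes their phases.

#### 4. Proof of Theorem 1

Replace each single-qubit rotation in Eq. (9) by the pulse sequence of Lemma 3, with

$$\lambda^2=\frac{\sqrt\epsilon}{64N^6},\qquad\nu=\Big\lceil\frac{720N^3}{\lambda^4\sqrt\epsilon}\Big\rceil=O(N^{15}\epsilon^{-3/2}).$$

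All other gates are implemented exactly. Call the resulting QAOA state $\psi$, ignoring its global phase.

Let $\rho$ be the mean of $\bar\rho_i$ over the $4N-3$ rotations. It does not depend on $y$, and $\mathbb E\rho\le3/M$. By telescoping, the total error is at most the sum of the gate errors evaluated on the *ideal* intermediate states. Equation (8), Lemma 3 and concavity of the square root give

$$\|\psi-\psi_y\|\le60N^4\sqrt\rho+16\lambda^2N^6+\frac{180N^3}{\lambda^4\nu}\le60N^4\sqrt\rho+\frac{\sqrt\epsilon}2.$$

Consider the event

$$\mathcal G=\Big\{\rho\le\frac{\epsilon}{14400N^8}\ \text{ and }\ \min_{j\ge2}|J_{1j}|\ge\frac1M\Big\}.$$

On $\mathcal G$ we have $1-F_y\le\|\psi-\psi_y\|^2\le\epsilon$ for every $y$. The evolutions in the $Q_j$ cost $O(NM)$ pulses, so the total number of pulses is

$$O(NM^2\nu)=O(N^{16}M^2\epsilon^{-3/2}). \tag{10}$$

By Markov's inequality,

$$\mathbb P(\mathcal G^c)\le\frac{43200N^8}{\epsilon M}+\frac NM.$$

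This is at most $\eta$ for some odd $M=O(N^8/(\epsilon\eta))$, which proves (a).

For (b), we show in Appendix A that

$$\mathbb E[\rho\mid\Delta\le\Delta_0]\le2N^2\Big[\frac3M+\Big(\frac34\Big)^{N-4}\Big]. \tag{11}$$

Lemma 1 also gives $\mathbb P(|J_{1j}|<1/M\mid\Delta\le\Delta_0)\le2N^2/M$. Hence

$$\mathbb P(\mathcal G^c\mid\Delta\le\Delta_0)\le\frac{28800N^{10}}{\epsilon}\Big[\frac3M+\Big(\frac34\Big)^{N-4}\Big]+\frac{2N^3}M.$$

Under the assumption on $\epsilon\eta$, this is at most $\eta$ for some odd $M=O(N^{10}/(\epsilon\eta))$. Equation (10) gives the stated depth. ∎

Part (a) also holds for standard Gaussian couplings. It uses the distribution only through Eq. (5) and the bound $\mathbb P(|J_{1j}|<1/M)\le1/M$. The latter is clear, and the Fourier series of $D^2$ bounds the left side of Eq. (5) by $M^{-1}\sum_{n\in\mathbb Z}e^{-2n^2}\le3/M$.

#### 5. Proof of Theorem 2

Part (a) is proved in Appendix B. For (b), Lemma 1 gives $\Delta>\eta/N$ with probability at least $1-\eta/2$. Apply Theorem 1(a) with error $\eta/(16N^3)$ and failure probability $\eta/2$. On the intersection of the two events,

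$$p_0=O(N^{85/2}\eta^{-11/2})$$

pulses give an excess energy of at most $\eta/(16N)\le\Delta/16$.

Now apply (a) with error $\epsilon'=\epsilon\eta/N^3$. The required depth is

$$O\Big(N^{101/2}\eta^{-15/2}\ln^2\frac N{\epsilon\eta}\Big)=O\big(N^{51}\eta^{-8}\ln^2(2/\epsilon)\big).$$

At this or any larger depth, an energy minimizer has $\varepsilon_{\rm res}\le\epsilon'$. Equation (3) then gives $1-F\le\epsilon$. ∎

### B. QAOA-CD and QAOA-2CD

Setting $\alpha_k=\delta_k=\zeta_k=0$ recovers QAOA. Theorems 1 and 2 therefore hold for both CD variants, including the statement about energy minimizers. In particular, in the range covered by Theorem 1(b), CD terms are not needed to resolve a nearly degenerate ground state at polynomial depth.

The situation changes when one set of angles must serve all instances. For arbitrary real angles define

$$\Gamma=\sum_{k=1}^p\big(|\gamma_k|+4|\alpha_k|+16|\delta_k|+32N|\zeta_k|\big).$$

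**Theorem 3 (shared angles).** *For any of the three algorithms, with angles independent of $J$ and $0<\Delta_0\le1$,*

$$\mathbb E[F\mid\Delta\le\Delta_0]\le\frac12+\frac{\Gamma\Delta_0}2+C_N\Delta_0,$$

*where $C_N$ depends only on $N$.*

*Proof.* We use a hybrid argument in the style of Ref. [19]. For an edge $f=\{i,j\}$ let $O_f=Z_iZ_j$. Then

$$\|[H_X,O_f]\|\le4,\qquad\|[H_X,[H_X,O_f]]\|\le16.$$

The derivative of $[H_T,[H_X,H_T]]$ with respect to $J_f$ is $[O_f,[H_X,H_T]]+[H_T,[H_X,O_f]]$. Only the fewer than $2N$ edges touching $f$ contribute, so its norm is at most $32N$. By Duhamel's formula, changing $J_f$ by $x$ within $[-1,1]$ changes the output state by at most $\Gamma|x|$ in norm.

Let $\pm z$ and $\pm z'$ be the two lowest pairs. Let $f=\{i,j\}$ be the first edge, in a fixed order, with $z_iz_j\ne z'_iz'_j$. The linear form $E(z')-E(z)$ has coefficient $\pm2$ on $J_f$. Shifting $J_f$ by $\Delta$ in the appropriate direction reverses its sign. Call the new instance $J'$.

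Let $S$ be the set of instances with $\Delta\le\Delta_0$ for which $J'$ has couplings in $[-1,1]$ and the same two lowest pairs. On $S$, the map $J\mapsto J'$ is an involution. It is piecewise affine with determinant $-1$, so it preserves the measure.

The ground spaces of $J$ and $J'$ are orthogonal. The probability of any outcome differs between two pure states by at most their norm distance. Hence

$$F(J)+F(J')\le1+\Gamma\Delta_0,$$

and the mean of $F$ over $S$ is at most $(1+\Gamma\Delta_0)/2$.

If $\Delta\le\Delta_0$ but $J\notin S$, then either $|J_f|\ge1-\Delta_0$, or a third pair lies within $3\Delta_0$ of the ground energy. In both cases $J$ is within $O(\Delta_0)$ of two nonparallel hyperplanes from a finite list. They are nonparallel because distinct pairs $\pm z'$ give forms $E(z')-E(z)$ with distinct supports, each of size at least $N-1$. This event has probability at most $C_N'\Delta_0^2$. Dividing by $\mathbb P(\Delta\le\Delta_0)\ge\Delta_0/(4N)$ completes the proof. ∎

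At fixed $N$, shared angles thus need $\Gamma$ of order at least $1/\Delta_0$ to keep the mean fidelity above $3/4$ as $\Delta_0\to0$. The circuits of Theorem 1(b) have a cost independent of $\Delta_0$.

## V. Conclusions

For the fully-connected model of Ref. [5], optimized QAOA with bounded angles prepares the ground state, with high probability, at a depth polynomial in $N$ and $\log(1/\epsilon)$. The same holds for QAOA-CD and QAOA-2CD.

The gap plays a more limited role than the small-size data suggest. At large $N$ it does not control the depth needed for a given fidelity (Theorem 1). It enters our bound on the subsequent convergence rate (Theorem 2). It provably limits all three algorithms when the angles are shared (Theorem 3).

Our exponents are large, and the theorems make no prediction at the sizes and depths simulated in Ref. [5]. The circuits use both signs of $\gamma$, and we do not claim that a classical optimizer finds them. The optimal exponents remain open, as does the question of whether CD terms reduce them.

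## Appendix A: Small-gap instances

*Proof of Lemma 1.* For $f=\{i,j\}$, divide the configurations into the two classes $z_iz_j=\pm1$. Their lowest energies are $m_++J_f$ and $m_--J_f$, where $m_\pm$ do not depend on $J_f$. Put $c_f=(m_--m_+)/2$.

The two lowest energies differ by $2|J_f-c_f|$, which is at least $\Delta$. Equality holds when the two lowest pairs belong to different classes, and this happens for at least one edge of any spanning tree $\mathcal T$. Thus

$$\{\Delta\le\Delta_0\}=\bigcup_{f\in\mathcal T}\{|J_f-c_f|\le\Delta_0/2\}.$$

Given the other couplings, each event on the right has probability at most $\Delta_0/2$. If $\varphi$ does not depend on the couplings of $\mathcal T$, it follows that

$$\mathbb E[\varphi\,\mathbf 1_{\Delta\le\Delta_0}]\le\tfrac12N\Delta_0\,\mathbb E\varphi. \tag{A1}$$

Taking $\varphi=1$ gives the upper bound.

For the lower bound, reverse the signs of $J_{12},\dots,J_{1N}$ one at a time. Every intermediate instance has the original distribution. At the end the ground pair has changed from $\pm z$ to $\pm z^1$. By a union bound, there is an edge $f$ whose reversal changes the ground pair with probability at least $1/N$.

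Changing $J_f$ does not change the minimizer within either class. The ground pair can therefore change only if $|c_f|\le|J_f|\le1$. So $\mathbb P(|c_f|\le1)\ge1/N$. Given $|c_f|\le1$, the event $|J_f-c_f|\le\Delta_0/2$ has probability at least $\Delta_0/4$. This proves the lower bound, and dividing Eq. (A1) by it gives the last claim. ∎

*Proof of Eq. (11).* The quantity $\rho$ is a convex combination, with fixed weights, of the averages $2^{-N}\sum_zr_{P,e}(z)^2$. It suffices to bound each of them.

In cases (i) and (ii) of Lemma 2, $r_{P,e}$ depends on at most two couplings. The complete graph remains connected after removing two edges. Lemma 1 therefore gives the bound $2N^2\cdot3/M$.

In case (iii), choose a vertex $v\notin\{i,j,k\}$ and a set $L$ of $N-4$ vertices outside $\{i,j,k,v\}$. Write

$$D(\omega)^2=\sum_{|n|<M}w_ne^{in\omega},\qquad w_n=\frac{M-|n|}{M^2}.$$

The weights $w_n$ sum to one. Fix the spins outside $L$ and average over those in $L$. By Eqs. (6) and (7), the average of $r_{P,e}^2$ is at most

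$$\varphi=\sum_{|n|<M}w_n\prod_{l\in L}\big|\cos\big(n(\kappa J_{jl}+\kappa'J_{kl})\big)\big|.$$

This function does not depend on the couplings of the star centered at $v$.

For $n\ne0$, the expectation of $\cos\big(2n(\kappa J_{jl}+\kappa'J_{kl})\big)$ is $(\sin 4n/4n)^2$ if $j\ne k$, and $\sin 8n/8n$ if $j=k$. In both cases it is at most $1/8$. By the Cauchy–Schwarz inequality, each factor in the product has expectation at most $\sqrt{(1+1/8)/2}=3/4$.

The factors are independent, so $\mathbb E\varphi\le1/M+(3/4)^{N-4}$. Lemma 1 and an average over the remaining spins finish the proof. ∎

## Appendix B: Convergence rate

We prove Theorem 2(a) by interpolating between $H_T$ and a Hamiltonian whose ground state is the state already prepared. Exponential accuracy from analytic schedules is a classical idea [20], and polylogarithmic dependence on the error is known for continuous adiabatic evolution [21]. See Ref. [8] for discrete evolution. We give a direct proof of the estimate needed here.

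**The interpolation.** Let $V$ be the given product of pulses and $\phi=V|0\rangle$. Define

$$H=H_T-E_{\min},\qquad K=N^2V(H_X+N)V^\dagger,\qquad R=2N^3.$$

Then $0\le H\le N^2$, $0\le K\le R$, $K\phi=0$ and $K\ge2N^2(1-|\phi\rangle\langle\phi|)$. For a vector $\xi=a\phi+\chi$ with $\chi\perp\phi$, positivity of $H$ gives

$$\langle\xi|H|\xi\rangle\le2|a|^2\langle\phi|H|\phi\rangle+2\langle\chi|H|\chi\rangle\le\frac\Delta8\|\xi\|^2+\langle\xi|K|\xi\rangle.$$

Hence $H-K\le\Delta/8$.

Set $\tau=\Delta/(32R^2)$ and

$$U(s)=e^{-i\tau(1-s)K}e^{-i\tau sH}.$$

For $s\in[0,1]$ this is, up to a phase, a product of $2p_0+2$ pulses.

For complex $s$, put $u=\tau\operatorname{Im}s$. Then $\|U(s)\|=\|e^{-uK}e^{uH}\|\le e^{|u|R}$. For $0\le u\le\tau$, expanding the exponentials gives the sharper bound

$$\|U(s)\|\le\|1+u(H-K)\|+4u^2R^2\le1+\frac{u\Delta}8+\frac{u\Delta}8\le e^{u\Delta/4}. \tag{B1}$$

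**An infinite schedule.** Let $s(x)=1/(1+e^{-x})$ and $0<h\le1$. For $|\operatorname{Im}x|<\pi$ define

$$f_n(x)=e^{i\tau nH}\,U(s(x+nh))\cdots U(s(x-nh))\,\phi,$$

where the arguments decrease in steps of $h$.

The schedule tends exponentially fast to $0$ and $1$ at its two ends. The products therefore have locally uniformly bounded norms. Since $U(0)\phi=\phi$ and $U(1)=e^{-i\tau H}$, we get $\|f_{n+1}-f_n\|\le\text{const}\cdot e^{-nh}$ locally uniformly. So $f_n$ converges to an analytic function $f$. Relabeling the factors gives

$$f(x+h)=e^{-i\tau H}f(x).$$

Let $\Pi$ project onto the excited states of $H$. Then

$$g(x)=e^{i\tau Hx/h}\,\Pi f(x)$$

is analytic and $h$-periodic.

**Bounds off the real axis.** For real $x$,

$$\operatorname{Im}s(x\pm i)=\pm\frac{\sin1}{2(\cosh x+\cos1)}.$$

Its modulus is unimodal, with integral 1 and maximum less than 1. Hence

$$\sum_{k\in\mathbb Z}|\operatorname{Im}s(x+kh\pm i)|\le1/h+1\le2/h.$$

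On the upper line, Eq. (B1) gives $\|f\|\le e^{\tau\Delta/(2h)}$, while $\|e^{i\tau H(x+i)/h}\Pi\|\le e^{-\tau\Delta/h}$. On the lower line we use $\|U\|\le e^{|u|R}$ and $\|H\|\le R$. Since $3\tau R\le0.1$, we obtain

$$\|g(x+i)\|\le e^{-\tau\Delta/(2h)},\qquad\|g(x-i)\|\le e^{3\tau R/h}\le e^{0.1/h}.$$

Expand $g(x)=\sum_mg_me^{2\pi imx/h}$. Compute $g_m$ on the upper line for $m\le0$ and on the lower line for $m\ge1$. This gives

$$\|g_m\|\le e^{-2\pi|m|/h}e^{-\tau\Delta/(2h)}\quad(m\le0),\qquad\|g_m\|\le e^{-6m/h}\quad(m\ge1).$$

Summing over $m$, and using $h\le1$ and $\tau\Delta\le1$, yields

$$\|\Pi f(0)\|=\|g(0)\|\le2e^{-\tau\Delta/(2h)}. \tag{B2}$$

**Truncation.** For real arguments, $U$ is unitary and $\|U(s)-U(s')\|\le2\tau R|s-s'|$. Also $s(-kh)=1-s(kh)\le e^{-kh}$. Thus

$$\|f(0)-f_n(0)\|\le4\tau R\sum_{k>n}e^{-kh}\le e^{-nh}/h. \tag{B3}$$

Choose

$$h=\frac{\tau\Delta}{2\ln(4/\sqrt\epsilon)},\qquad n=\Big\lceil\frac1h\ln\frac2{h\sqrt\epsilon}\Big\rceil .$$

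The right sides of Eqs. (B2) and (B3) are then each at most $\sqrt\epsilon/2$. The factor $e^{i\tau nH}$ does not affect the fidelity, so the state $U(s(nh))\cdots U(s(-nh))V|0\rangle$ has $1-F\le\epsilon$.

This state uses $p_0+(2n+1)(2p_0+2)$ pulses. Since $\tau\Delta=\Delta^2/(128N^6)$ and $\Delta\le2N$, we have

$$n=O\Big(\frac{N^6}{\Delta^2}\ln^2\frac{N^2}{\epsilon\Delta}\Big),$$

which proves Theorem 2(a). ∎
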